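# A short proof of the global logarithmic integrability of the reciprocal Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doležalová, Onninen, Y. Zhu and Z. Zhu proved that the $L^p$ norm of $K_h^{1/(n-1)}$ controls that of $\log(e+1/J_h)$, up to the boundary, for homeomorphisms of a Lipschitz domain onto an Ahlfors regular domain. We give a short proof from the area formula, the Sobolev inequality and Vitali's covering lemma. It needs no assumption on the target and gives an explicit constant. The earlier proof relies on the local version of the theorem and on the positivity of the Jacobian; here both are consequences.

## 1. The result

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be a domain. A continuous injective map $h\in W^{1,1}_{\rm loc}(\Omega,\mathbb R^n)$ has *finite distortion* if
$$|Dh|^n\le K\,J_h\qquad\text{a.e. in }\Omega$$
for some measurable $K\colon\Omega\to[1,\infty)$. Here $|Dh|$ is the operator norm and $J_h=\det Dh$. The smallest such $K$ is denoted by $K_h$.

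### Previous results

Koskela and Malý [KM] proved that $J_h>0$ a.e. if $K_h^{1/(n-1)}\in L^1_{\rm loc}$. Koskela, Onninen and Rajala [KOR], following the planar work [KO], proved the sharp local result: if $K_h^{1/(n-1)}\in L^p_{\rm loc}$ with $1\le p<\infty$, then $\log(e+1/J_h)\in L^p_{\rm loc}$. The global result is the main theorem of Doležalová, Onninen, Y. Zhu and Z. Zhu.

**Theorem A** ([DOZZ, Theorem 1.1]). *Let $\Omega$ be a bounded Lipschitz domain and $\Omega'$ a bounded Ahlfors $n$-regular domain. Let $h\colon\overline\Omega\to\overline{\Omega'}$ be a homeomorphism of finite distortion with $K_h^{1/(n-1)}\in L^p(\Omega)$, where $1\le p<\infty$. Then*
$$\int_\Omega\log^p\Big(e+\frac1{J_h}\Big)\,dx\le C\int_\Omega K_h^{\frac p{n-1}}\,dx,\tag{1}$$
*with $C=C(n,p,\Omega,\Omega',h|_{\partial\Omega})$.*

The proof in [DOZZ] is the only one I know of. Section 5 compares it with the proof given here.

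### What is proved here

All cubes are open and parallel to the axes, and $\lambda Q$ is the concentric dilate of $Q$ by the factor $\lambda$. Let $\Omega$ be a bounded Lipschitz domain, with surface measure $\sigma$ on $\partial\Omega$. Given a continuous injective map $h\colon\overline\Omega\to\mathbb R^n$, fix $\rho>0$ such that
$$\sigma\big(\{x\in\partial\Omega: h(x)\in Q\}\big)\le\tfrac12\,\sigma(\partial\Omega)\quad\text{for every cube $Q$ of side at most }3\rho.\tag{2}$$
Such a $\rho$ exists because the inverse of $h|_{\partial\Omega}$ is uniformly continuous, and subsets of $\partial\Omega$ of small diameter have small surface measure. Condition (2) involves only $\Omega$ and $h|_{\partial\Omega}$.

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain and let $1\le p<\infty$. Let $h\colon\overline\Omega\to\mathbb R^n$ be continuous, injective and of finite distortion in $\Omega$, with $K_h^{1/(n-1)}\in L^p(\Omega)$. Let $\rho$ satisfy (2). Then $J_h>0$ a.e., and*
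$$\Big\|\log^+\frac{\rho^n}{|\Omega|\,J_h}\Big\|_{L^p(\Omega)}\le C_\Omega\,p\,\big\|K_h^{\frac1{n-1}}\big\|_{L^p(\Omega)},\tag{3}$$
*where $C_\Omega$ depends only on $n$ and $\Omega$. Consequently, (1) holds with*
$$C=\Big(C_\Omega\,p+\log\big(e+|\Omega|\rho^{-n}\big)\Big)^p.\tag{4}$$

The main contribution is the proof, which occupies Sections 2–4. The statement also improves on Theorem A. Nothing is assumed about the target, and the boundary values enter only through the number $\rho$. The growth of $C^{1/p}$ in $p$ and in $1/\rho$ is of optimal order (Section 6).

## 2. Three textbook facts

Throughout, $h^{-1}(Y)$ means $\{x\in\Omega:h(x)\in Y\}$, and we use a Borel representative of $Dh$.

**Area formula** ([Ha]; see also [HK, Theorem A.35]). *If $h\in W^{1,1}_{\rm loc}(\Omega,\mathbb R^n)$ is continuous and injective, there is a Borel null set $N\subset\Omega$ such that*
$$|h(E)|=\int_E|J_h|\qquad\text{for all Borel sets }E\subset\Omega\setminus N.\tag{5}$$
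*In particular, $\int_{h^{-1}(Q)}|J_h|\le|Q|$ for every cube $Q$.*

**Vitali's lemma** ([He, Theorem 1.2], applied to the maximum norm). *Every family of cubes with bounded side lengths has a countable disjoint subfamily $\{Q_i\}$ such that the cubes $5Q_i$ cover the union of the family.*

**Sobolev inequality.** *For a bounded Lipschitz domain $\Omega$ there is $S=S(\Omega)\ge1$ such that*
$$\|v\|_{L^{n/(n-1)}(\Omega)}\le S\int_\Omega|\nabla v|\tag{6}$$
*whenever $v\in W^{1,1}(\Omega)\cap C(\overline\Omega)$ vanishes on at least half of $\partial\Omega$, as measured by $\sigma$.*

To deduce this form from the usual ones, let $\bar v$ be the mean of $v$ over $\Omega$. The Poincaré inequality and the embedding and trace theorems for $W^{1,1}(\Omega)$ (see [L]) give
$$\|v-\bar v\|_{L^{n/(n-1)}(\Omega)}+\|v-\bar v\|_{L^1(\sigma)}\le C(\Omega)\int_\Omega|\nabla v|.$$
The second term is at least $\frac12\sigma(\partial\Omega)|\bar v|$, so (6) follows from the triangle inequality.

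## 3. The measure of the set where the Jacobian is small

Let $h$ be as in Theorem 1, and put
$$J=J_h,\qquad k=K_h^{\frac1{n-1}},\qquad s_0=\rho\,|\Omega|^{-1/n},\qquad L=2\cdot3^nS,\qquad A=2\cdot15^nS.$$
The distortion inequality $|Dh|^n\le k^{n-1}J$ shows that $J\ge0$ a.e. and that, for every $\lambda>0$,
$$|Dh|\le\lambda^{1-n}J\qquad\text{a.e. on }\{|Dh|>\lambda k\}.\tag{7}$$
Taking $\lambda=1$ gives $|Dh|\le k+J$. Since $h$ is bounded, $J\in L^1(\Omega)$ by the area formula. Hence $h\in W^{1,1}(\Omega,\mathbb R^n)$.

**Lemma 2.** *For $0<s\le s_0$,*
$$\big|\{J<s^n\}\big|\le\frac As\int_{\{|Dh|\le Lsk\}}|Dh|.$$

*Proof.* Write $F=\{|Dh|\le Lsk\}$ and $\mu(Y)=|h^{-1}(Y)|$. Call a cube $Q\subset\mathbb R^n$ *heavy* if
$$s^n\mu(Q)\ge|Q|.$$
A heavy cube has volume at most $s_0^n|\Omega|=\rho^n$, so its side is at most $\rho$. Let $G$ be the union of all heavy cubes, an open set.

*Step 1: $|\{J<s^n\}|\le\mu(G)$.*

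Let $E=\{J<s^n\}\setminus(N\cup h^{-1}(G))$. Cover $h(E)$ by countably many cubes $P_i$, each of which meets $h(E)$. None of them is heavy, because $h(E)$ is disjoint from $G$. Thus
$$s^n|E|\le\sum_i s^n\mu(P_i)\le\sum_i|P_i|.$$
Taking the infimum over such covers and using (5), we get $s^n|E|\le|h(E)|=\int_EJ$. Since $J<s^n$ on $E$, this forces $|E|=0$.

*Step 2: every heavy cube $Q$ satisfies*
$$|Q|\le2S\,s^{n-1}\int_{F\cap h^{-1}(3Q)}|Dh|.\tag{8}$$

Let $\ell\le\rho$ be the side of $Q$, and set $v(x)=\operatorname{dist}(h(x),\mathbb R^n\setminus3Q)$. This is a $1$-Lipschitz function of $h$, so $v\in W^{1,1}(\Omega)\cap C(\overline\Omega)$ and $|\nabla v|\le|Dh|$ a.e. Also $\nabla v=0$ a.e. outside $h^{-1}(3Q)$, since $v=0$ there. We have $v\ge\ell$ on $h^{-1}(Q)$, and by (2), $v$ vanishes on at least half of $\partial\Omega$. Heaviness and (6) give
$$s^{1-n}|Q|\le\ell\,\mu(Q)^{\frac{n-1}n}\le S\int_{h^{-1}(3Q)}|Dh|.$$
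By (7) with $\lambda=Ls$ and the area formula, the part of the right-hand side coming from outside $F$ is at most
$$S(Ls)^{1-n}\int_{h^{-1}(3Q)}J\le3^nSL^{1-n}s^{1-n}|Q|\le\tfrac12s^{1-n}|Q|.$$
Subtracting it proves (8).

*Step 3: summation.*

Heavy cubes have bounded sides. So, by repeated dilation by $15$, every heavy cube is contained in a heavy cube $Q$ for which $15Q$ is not heavy. Apply Vitali's lemma to the triples $3Q$ of all cubes of this kind. We obtain heavy cubes $Q_i$ such that the cubes $3Q_i$ are disjoint, while the cubes $15Q_i$ cover $G$ and are not heavy. By (8),
$$\mu(G)\le\sum_i\mu(15Q_i)\le\frac{15^n}{s^n}\sum_i|Q_i|\le\frac As\int_F|Dh|.$$
Together with Step 1, this proves the lemma. ∎

## 4. Proof of Theorem 1

Set
$$u=\log^+\big(s_0J^{-1/n}\big),\qquad a=|Dh|/s_0,\qquad\kappa=Lk,$$
with $u=\infty$ where $J=0$. For $t>0$, Lemma 2 with $s=s_0e^{-t}$ reads
$$|\{u>t\}|\le A\int_{\{0<ae^t\le\kappa\}}ae^t\,dx.\tag{9}$$

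Fix $T>0$ and let $u_T=\min(u,T)$. Since $J\le|Dh|^n$, we have $\log(1/a)\le u$. So on the domain of integration in (9),
$$t\le\log(1/a)+\log\kappa\le u+\kappa.$$
If also $t\le T$, then $t\le u_T+\kappa$ there. Multiply (9) by $pt^{p-1}$, integrate over $0<t<T$, and use Tonelli's theorem:
$$\int_\Omega u_T^p\,dx\le Ap\int_{\{a>0\}}(u_T+\kappa)^{p-1}\int_{-\infty}^{\log(\kappa/a)}ae^t\,dt\,dx\le Ap\int_\Omega\kappa\,(u_T+\kappa)^{p-1}\,dx.$$

The norms $X=\|u_T\|_p$ and $Y=\|\kappa\|_p$ are finite, and the inequalities of Hölder and Minkowski give
$$X^p\le Ap\,Y(X+Y)^{p-1}.$$
If $X>pY$, then $(X+Y)^{p-1}\le(1+1/p)^{p-1}X^{p-1}\le eX^{p-1}$, and so $X\le eApY$. The last bound also holds if $X\le pY$. Letting $T\to\infty$, we obtain
$$\|u\|_p\le eAL\,p\,\|k\|_p.$$
In particular $u<\infty$ a.e., which means that $J>0$ a.e. Since $nu=\log^+\big(\rho^n/(|\Omega|J)\big)$, we have proved (3) with
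$$C_\Omega=neAL=4en\,45^nS^2.$$

Finally, $1/J\le s_0^{-n}e^{nu}$, $u\ge0$ and $k\ge1$, so
$$\log(e+1/J)\le nu+k\log(e+s_0^{-n}).$$
Taking $L^p$ norms gives (1) with the constant (4). This proves Theorem 1, and with it Theorem A. ∎

## 5. Comparison with the earlier proof

The proof in [DOZZ] first invokes [KM] to get $J_h>0$ a.e., and transfers the problem to the functions $(1/J_h)\circ h^{-1}$ and $(|Dh|/J_h)\circ h^{-1}$ on the target. It covers the target by interior balls, where it quotes the key estimate of [KOR], and by boundary balls.

On boundary balls it derives a reverse Hölder type inequality from bi-Lipschitz flattening, a comparison of Hausdorff measures, the isoperimetric inequality and the coarea formula. This inequality is localized by a distance weight, in three cases, and converted into an inequality between maximal functions. The weak type estimate and its Calderón–Zygmund converse then give a level set inequality, which is integrated.

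Three changes account for the shorter argument.

1. **The Sobolev inequality is applied on all of $\Omega$.** Heavy cubes are automatically small enough for (2), so their position relative to the boundary of the target is irrelevant. No charts, weights, case distinctions or target regularity are needed.
2. **The distortion inequality is used on a single cube.** In Step 2, the area formula absorbs the contribution of $\{|Dh|>Lsk\}$. The remaining estimate (8) is linear in the integral and can be summed directly. This replaces the reverse Hölder inequality and the maximal function estimates.
3. **We work with the measure $\mu$ instead of its density.** Nothing in Lemma 2 requires $\mu$ to be absolutely continuous, and the set $\{J=0\}$ is included in the estimate. Thus [KM] is not needed.

Several ideas are inherited. The plan of applying an isoperimetric type inequality to preimages of balls, and then integrating a level set inequality against a logarithmic weight, is that of [KOR] and [DOZZ]. It goes back to Gehring [G], Stein [S] and Müller [M], and Step 3 is the usual stopping argument of that theory. Estimating the $W^{1,1}$ norm of a test function composed with $h$ is a device of [KM]. The calculation in Section 4 resembles the proof of the Garsia–Neveu inequality in martingale theory. None of these results is used in the proof.

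## 6. Remarks

**Earlier results.** Applying Theorem 1 on balls compactly contained in an arbitrary domain recovers, for homeomorphisms, the results of [KM] and [KOR] quoted in Section 1. The application to the (INV) condition in [DOZZ, Theorem 1.2] is obtained there by inserting (1), with $p=1$, into a theorem of [DHM]. That deduction is unchanged.

**The factor $p$ is necessary.** For $h(x)=|x|x$ on the unit ball, $k=2$ and $J=2|x|^n$. Integrating over $\{|x|<e^{-p}\}$ shows that $\|\log(e+1/J)\|_p\ge c(n)\,p$, whereas $\|k\|_p$ stays bounded as $p\to\infty$.

**The term of order $\log(1/\rho)$ is necessary.** As in [DOZZ], consider the maps $h(z)=(z-b)/(1-bz)$ of the unit disk, with $0<b<1$ and $k=1$. The inverse of $h$ is $2/(1-b)$-Lipschitz, so (2) holds with $\rho=(1-b)/9$. On the left half of the disk, $J\le4(1-b)^2=324\rho^2$. Hence $\|\log(e+1/J)\|_p\ge c\log(1/\rho)$ as $b\to1$.

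**Bounded distortion.** Suppose that $k\le M$ in Theorem 1, and let $q=(2eC_\Omega M)^{-1}$. For integers $m\ge1$, (3) and $m^m\le e^mm!$ give $\int_\Omega(qnu)^m/m!\le2^{-m}|\Omega|$. Summing the exponential series yields the global Gehring type estimate
$$\frac1{|\Omega|}\int_\Omega J_h^{-q}\,dx\le2\Big(\frac{|\Omega|}{\rho^n}\Big)^q,$$
again with no assumption on the target.
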